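\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\edge}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Components of convolution fibres for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamnitzer proved that, for $GL_n$, the components of a fibre of the convolution morphism are indexed by hives. Goncharov and Shen extended this to all reductive groups, but only for components whose dimension attains the semismall bound. For $Sp_{2n}$ there are smaller components, and a nonempty fibre may have no others. We give distinct labels to all components in this case: a component which misses the bound by $d$ is labelled by an analogue of a hive for $Sp_{2(n-d)}$. This determines the dimension of every fibre and gives a bijective description of its components of largest dimension. When the coweights have even total size, a case which includes Kamnitzer's fibres, there are no further components. In the odd case we give one necessary and one sufficient condition for the remaining labels to occur.
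\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polygons in the affine Grassmannian}
Put $\cO=\C[[t]]$ and $\K=\C((t))$. Let $\Gr$ be the affine Grassmannian of a reductive group $G$, with base point $L_0$. We write $L\edge{\lambda}L'$ when $L,L'$ are in relative position $\lambda$. Given dominant coweights $\lambda^1,\dots,\lambda^p$, set
\begin{gather*}
Y=\{(P_0,\dots,P_p): P_0\edge{\lambda^1}P_1\edge{\lambda^2}\cdots\edge{\lambda^p}P_p,\ \ P_0=P_p=L_0\},\\
D=\la\rho,\lambda^1+\dots+\lambda^p\ra .
\end{gather*}
The map to $P_{p-1}$ makes $Y$ a bundle over a $G(\cO)$ orbit. Its fibre is a fibre of the convolution morphism for $\lambda^1,\dots,\lambda^{p-1}$, and the components of this fibre correspond to those of $Y$. The geometric Satake correspondence has the following consequence.

\begin{Theorem}[\cite{MV}, {\cite[Section 2]{H}}]\label{th:satake}
We have $\dim Y\le D$. The number of components of dimension $D$ is $\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^p})^{G^\vee}$.
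\end{Theorem}

For $G=GL_n$ and $p=3$, Kamnitzer \cite{K} found a constructible function on $Y$ whose generic values give a bijection from the components to hives. Goncharov and Shen \cite{GS} proved his conjecture for general $p$. For arbitrary $G$, they indexed the components of dimension $D$ by positive tropical points, which generalize hives.

Kamnitzer's theorem accounts for every component, because for $GL_n$ all components have dimension $D$. Haines \cite{H} proved this equidimensionality whenever all the $\lambda^i$ are sums of minuscule coweights. It fails in general: Kapovich, Leeb and Millson \cite{KLM} found examples of types $C_2$ and $G_2$ in which $Y$ is nonempty but there are no invariants. The smaller components are not described by Theorem \ref{th:satake} or by \cite{GS}. Path and gallery models \cite{KM,S} describe pieces of $Y$, but they do not say which pieces are dense in components.

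We study this question for $G=Sp_{2n}$. Then $\Gr$ is the set of self-dual lattices in the symplectic space $V=\K^{2n}$, with $L_0=\cO^{2n}$. Dominant coweights are partitions with at most $n$ parts, and $\rho=(n,\dots,1)$. We have $L\edge{\lambda}L'$ if $L$ has a symplectic basis $e_i,f_i$ such that $t^{-\lambda_i}e_i,t^{\lambda_i}f_i$ is a basis of $L'$. For a tuple $\xi$, let $|\xi|$ be the sum of its entries and $\ell(\xi)$ the number of nonzero entries. For $r\ge1$ put
\[
N_r=\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^p})^{SO_{2r+1}},
\]
where the same partitions are read as highest weights of $SO_{2r+1}$. If some $\ell(\lambda^i)>r$, we put $N_r=0$.

\subsection{Walks}
Let $k_1,\dots,k_m$ be the column lengths of $\lambda^1$ in decreasing order, followed by those of $\lambda^2$, and so on. Call $j$ \textbf{interior} if columns $j$ and $j+1$ come from the same partition. Given tuples $\nu,\xi$, let $\wt(\nu,\xi)$ be the list of the numbers $2(\xi_i-\nu_i)\nu_i$, for those $i$ with $\xi_i\notin\Z$, arranged in decreasing order.

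A \textbf{walk} of rank $n$ is a sequence $\pi=(\nu^0,\xi^1,\nu^1,\dots,\xi^m,\nu^m)$ of weakly decreasing nonnegative $n$-tuples, with $\nu^0=\nu^m=0$, such that the following hold for all $j$.
\begin{enumerate}
\item[(W1)] The entries of $\nu^j$ are integers. Exactly $k_j$ entries of $\xi^j$ lie in $\Z+\frac12$, and the others lie in $\Z$. Each entry $\xi^j_i$ is within $\frac12$ of both $\nu^{j-1}_i$ and $\nu^j_i$.
\item[(W2)] For every integer $c\ge0$,
\[
\delta_j(c):=\sum_{i\,:\,\xi^j_i>c}\big(\nu^{j-1}_i+\nu^j_i-2\xi^j_i\big)\ \ge\ 0.
\]
\item[(W3)] If $j$ is interior, $\alpha=\wt(\nu^j,\xi^j)$, $\beta=\wt(\nu^j,\xi^{j+1})$ and $b=k_{j+1}$, then $\alpha_i+\beta_{b+1-i}\ge0$ for $1\le i\le b$.
\end{enumerate}
The \textbf{defect} and the \textbf{flip number} of $\pi$ are
\[
\df_n(\pi)=\sum_j\ \sum_{i\,:\,\xi^j_i\in\Z}\delta_j(\xi^j_i),\qquad \fl(\pi)=\sum_j\delta_j(0).
\]
A walk is \textbf{tight} if its defect is zero. Let $\TW_n$ be the set of tight walks of rank $n$.

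Walks are a coordinate form of the positively folded one-skeleton galleries of Gaussent and Littelmann \cite{GL}; see also the generalized Hecke paths of \cite{KM}. Tight walks take the place of hives. By Proposition \ref{pr:strata} they index the components of dimension $D$. Hence they correspond to the tropical points of \cite{GS}, and $|\TW_n|=N_n$.

Adding zero entries turns a walk of rank $r\le n$ into a walk of rank $n$. We have
\begin{equation}\label{eq:pad}
\df_n(\pi)=\df_r(\pi)+(n-r)\fl(\pi),\qquad \fl(\pi)\equiv\sum_i|\lambda^i| \pmod 2 .
\end{equation}
The congruence holds because $\delta_j(0)=|\nu^{j-1}|+|\nu^j|-2|\xi^j|$ and $2|\xi^j|\equiv k_j$.

\subsection{Statement of the main result}
A \textbf{step} of size $k$ is a pair of lattices in relative position $(1^k)$. The lattices $(P'\cap t^{-a}P)+t^aP$, for $0\le a\le\lambda_1$, divide a side $P\edge{\lambda}P'$ into steps whose sizes are the column lengths of $\lambda$. In this way a point $x\in Y$ becomes a closed chain $L_0,L_1,\dots,L_m=L_0$ of steps of sizes $k_1,\dots,k_m$.

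Define $\nu^j$ by $L_0\edge{\nu^j}L_j$. There is a unique weakly decreasing $\xi=\xi^j$ in $(\frac12\Z_{\ge0})^n$ such that, for some symplectic basis $e_i,f_i$ of $L_0$,
\begin{equation}\label{eq:basis}
L_{j-1}+L_j=\bigoplus_i\big(\cO\,t^{-\lceil\xi_i\rceil}e_i\oplus\cO\,t^{\lfloor\xi_i\rfloor}f_i\big).
\end{equation}
In the building, $\xi^j$ is the position of the midpoint of the step. We obtain a constructible function $\Pi(x)=(\nu^0,\xi^1,\dots,\xi^m,\nu^m)$ on $Y$, whose level sets we denote by $Y_\pi$.

The last part of the theorem uses one more function. For $z\in\C^\times$, let $C_z(x)$ be the cokernel of
\begin{equation}\label{eq:C}
\bigoplus_{j=1}^m L_{j-1}\cap L_j\to\bigoplus_{j=1}^mL_j,\qquad (v_j)\mapsto(v_1-v_2,\dots,v_{m-1}-v_m,\,v_m-zv_1).
\end{equation}
Let $\kappa(x)$ be the minimum, over $z\ne1$, of the number of generators of the $\cO$-module $C_z(x)$. For $\pi\in\TW_r$, let $\kappa(\pi)$ be the generic value of $\kappa$ on the level set of $\pi$ for the group $Sp_{2r}$.

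\begin{Theorem}\label{th:main}
Let $G=Sp_{2n}$, and let $\lambda^1,\dots,\lambda^p$ be any dominant coweights.
\begin{enumerate}
\item Let $X$ be a component of $Y$, of dimension $D-n+r$, and let $\pi$ be the generic value of $\Pi$ on $X$. Then $X=\overline{Y_\pi}$ and $\pi\in\TW_r$. If $r<n$, then $\fl(\pi)=1$.
\item Suppose that $\sum_i|\lambda^i|$ is even, or that some $\lambda^i$ has $n$ nonzero parts. Then every component has dimension $D$, and the generic values of $\Pi$ give a bijection from the set of all components to $\TW_n$.
\item In general, $Y$ is nonempty if and only if $N_r\ne0$ for some $r\le n$. For the largest such $r$ we have $\dim Y=D-n+r$, and the generic values of $\Pi$ give a bijection from the components of this dimension to $\TW_r$. In particular there are $N_r$ of them.
\item Suppose that $\sum_i|\lambda^i|$ is odd. If $r<n$, $\pi\in\TW_r$ and $\kappa(\pi)\le2r+2$, then $\overline{Y_\pi}$ is a component of dimension $D-n+r$.
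\end{enumerate}
\end{Theorem}

The fibres studied in \cite{K} are a special case of (2); see section \ref{se:GL}. The theorem stops short of a complete list in one respect. In the odd case we do not prove the converse of (4), so we do not decide exactly which labels occur below the largest dimension. This is discussed in section \ref{se:conj}.

Let $h(q)$ be the coefficient of the identity in the product of the basis elements $\lambda^1,\dots,\lambda^p$ of the spherical Hecke algebra of $Sp_{2n}$. This polynomial counts the points of $Y$ over $\mathbb F_q$ \cite[Section 2]{H}. Reducing $Y$ modulo a large prime and applying the Lang--Weil estimate, we deduce the following from (3).

\begin{Corollary}
The polynomial $h$ is nonzero if and only if $N_r\neq0$ for some $r\le n$. For the largest such $r$, its leading term is $N_r\,q^{D-n+r}$.
\end{Corollary}

The leading term was known when $N_n\ne0$ \cite{KLM}. For triangles, Kapovich and Millson \cite{KM} showed that $h\ne0$ implies the existence of invariants of $SO_{2n+1}$ after the weights are doubled.

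The proof deforms polygons by Eichler transformations. Every contribution to the defect gives a deformation of one step. Usually the polygon stays closed. In the one exceptional case it opens along a line in $\Gr$, and we look for a second step which can close it again.

\section{Background}

In this section we describe the sets $Y_\pi$. The method is that of \cite{GL,KM}, but we need the results in terms of lattices, so we include the proofs. We use the following standard facts about the building \cite{BT}. Any two facets lie in an apartment, which gives \eqref{eq:basis}. The common stabilizer of two vertices is connected, and it maps onto a parabolic subgroup of the reductive quotient at either vertex.

\subsection{Isotropic subspaces}
Consider a complex symplectic space with a basis $v_{\pm1},\dots,v_{\pm N}$, in which $v_i$ pairs only with $v_{-i}$. Give $v_i$ a weight which is an odd, weakly increasing function of $i$. Let $Q$ be the parabolic subgroup preserving the increasing filtration by weight. The \textbf{weights} of a subspace are the jumps of the induced filtration, listed with multiplicity in decreasing order. The isotropic subspaces with given weights form one $Q$ orbit.

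\begin{Lemma}\label{le:trans}
Let $A,B$ be isotropic subspaces of dimensions $a\ge b$, with weights $\alpha,\beta$. The following are equivalent.
\begin{enumerate}
\item Some subspace in the $Q$ orbit of $B$ meets $A^\perp$ trivially.
\item $\dim(B\cap F)+\dim(A\cap F^\perp)\le a$ for every term $F$ of the filtration.
\item $\alpha_i+\beta_{b+1-i}\ge0$ for $1\le i\le b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $B\cap A^\perp=0$, then $B\cap F$ embeds in the dual of $A/(A\cap F^\perp)$. So (1) implies (2). Both (2) and (3) say that $\#\{i:\beta_i\le y\}\le\#\{i:\alpha_i\ge-y\}$ for all $y$.

Assume (3). We may take $A,B$ to be coordinate subspaces whose index sets $I,J$ use the largest indices of each weight. Let $I'$ consist of the $b$ largest elements of $I$. By (3), the inequality
\[
\#\{j\in J:j\le y\}\le\#\{i\in -I':i\le y\}
\]
holds when $y$ is the last index of some weight. Among the indices of one weight, $-I'$ occupies an initial segment and $J$ a final segment, so it holds for all $y$. These inequalities define the Bruhat order on the isotropic Grassmannian \cite[Chapter 3]{BL}. Hence the span of the $v_{-i}$, $i\in I'$, lies in the closure of the orbit of $B$. This span meets $A^\perp$ trivially, which is an open condition.
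\end{proof}

\subsection{A single step}\label{se:step}
Let $(L,L')$ be a step of size $k$, with positions $\nu,\xi,\nu'$. We drop the index $j$. Put $M=L+L'$, so that the dual lattice is $M^\vee=L\cap L'\supset tM$. The residue of the form makes $W=M/M^\vee$ a symplectic space of dimension $2k$. Steps with this $M$ correspond to pairs of transverse Lagrangians $\Lambda=L/M^\vee$ and $\Lambda'=L'/M^\vee$ in $W$.

A basis as in \eqref{eq:basis} gives an orthogonal splitting $V=V'\oplus V''$, where $V'$ is spanned by the $e_i,f_i$ with $\xi_i\notin\Z$. The lattices $M$ and $M^\vee$ agree in $V''$. Hence $L_0,L,L'$ all respect the splitting, and $L,L'$ agree in $V''$.

For $c\in\Z$, let $F_c$ be the image of $M\cap t^cL_0$ in $W$. If $c\ge0$, it is spanned by the $t^{\lfloor\xi_i\rfloor}f_i$ with $\xi_i\notin\Z$ and $\xi_i>c$, and $F_{-c}=F_c^\perp$. The stabilizer of $(L_0,M)$ acts on $W$ through the parabolic subgroup $Q$ of this filtration. Moving $\Lambda$ to a coordinate subspace shows that the $Q$ orbits of Lagrangians correspond to the partitions $\nu$ allowed by (W1). For $c\geq0$, it also shows that $\dim(\Lambda\cap F_c)$ counts the $i$ with $\xi_i>c$ and $\nu_i<\xi_i$. Therefore
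\begin{equation}\label{eq:delta}
\delta(c)=\dim F_{\pm c}-\dim(\Lambda\cap F_{\pm c})-\dim(\Lambda'\cap F_{\pm c}).
\end{equation}
The two signs give the same number, since $\dim(\Lambda\cap F^\perp)=k-\dim F+\dim(\Lambda\cap F)$ for any subspace $F$.

Filter $\bar L=L/tL$ by the images $\bar L_{\le a}$ of $L\cap t^{-a}L_0$. Its weights are the numbers $\pm\nu_i$. The \textbf{direction} $U(L,L')$ of the step is the image of $tM$ in $\bar L$. It is isotropic of dimension $k$. The same coordinates show that its weights are $\wt(\nu,\xi)$. In particular,
\begin{equation}\label{eq:rows}
\begin{aligned}
\ell(\xi)&=\ell(\nu)+\#\{\text{zero weights of }U(L,L')\},\\
|\xi|&=|\nu|+k/2-\#\{\text{negative weights of }U(L,L')\}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{le:step}
Steps with positions $\nu,\xi,\nu'$ exist if and only if {\rm(W1)} and {\rm(W2)} hold. They then form an irreducible variety of dimension
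\[
\la\rho,\nu+\nu'+(1^k)\ra-\sum_{i\,:\,\xi_i\in\Z}\delta(\xi_i).
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{le:trans} and \eqref{eq:delta}, the two $Q$ orbits contain transverse Lagrangians exactly when (W2) holds. The steps then form a homogeneous bundle over the $G(\cO)$ orbit of $M$, whose fibre is open in the product of the two $Q$ orbits. This proves irreducibility.

We compute the dimension by counting root subgroups. The orbit of $M$ has dimension $\sum_{\gamma>0}\lceil\gamma(\xi)\rceil$, summed over the positive roots. The orbit of $\Lambda$ has one dimension for each $\gamma>0$ with $\gamma(\nu-\xi)=1$, and similarly for $\Lambda'$. On the other hand, $2(\nu-\xi)$ and $2(\nu'-\xi)$ are Weyl conjugates of $(1^k)$. Writing $y_+=\max(y,0)$, this gives
\[
\la\rho,\nu+\nu'+(1^k)\ra=\sum_{\gamma>0}\big(\gamma(\xi)+\gamma(\nu-\xi)_++\gamma(\nu'-\xi)_+\big).
\]
A root with $\gamma(\xi)\in\Z$ contributes equally to this sum and to the dimension. Any other root contributes $\frac12\gamma(\nu+\nu'-2\xi)$ more to the sum. There are two such roots for each pair of indices with $\xi_l\notin\Z$ and $\xi_i\in\Z$. Their total excess is $\nu_l+\nu'_l-2\xi_l$ if $\xi_l>\xi_i$, and zero otherwise. Summing over $l$ gives $\delta(\xi_i)$.
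\end{proof}

\subsection{The level sets of $\Pi$}
The convolution morphism for the columns of $\lambda$ is an isomorphism over the open orbit, and subdivision is its inverse. Hence $Y$ is an open subset of the variety of closed chains with step sizes $k_1,\dots,k_m$. A closed chain lies in $Y$ if and only if
\begin{equation}\label{eq:straight}
U(L_j,L_{j+1})\cap U(L_j,L_{j-1})^\perp=0\quad\text{for all interior }j.
\end{equation}
Necessity is clear in a basis adapted to a side. For sufficiency, measure positions from the first vertex of a side of type $\lambda$. Suppose inductively that after $a\ge1$ steps the position $\nu$ consists of the first $a$ columns of $\lambda$. The backward direction is then $\bar L_{\le-a}$, so \eqref{eq:straight} says that all weights of the forward direction equal $a$. Thus $\xi=\nu+\frac12(1^k)$, and $\delta(0)\ge0$ forces $\nu'=\nu+(1^k)$.

\begin{Proposition}\label{pr:strata}
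The values of $\Pi$ are exactly the walks of rank $n$. For each walk $\pi$, the set $Y_\pi$ is irreducible of dimension $D-\df_n(\pi)$.
\end{Proposition}

\begin{proof}
Choose $L_1,L_2,\dots$ in turn. The variety of Lemma \ref{le:step} is a homogeneous bundle over the $G(\cO)$ orbit of its first lattice, and the stabilizer is connected. So, given $L_{j-1}$, the lattices $L_j$ with prescribed $\xi^j,\nu^j$ form an irreducible variety of dimension
\[
\la\rho,\nu^j-\nu^{j-1}+(1^{k_j})\ra-\sum_{i\,:\,\xi^j_i\in\Z}\delta_j(\xi^j_i).
\]
Their directions fill out an orbit of the parabolic subgroup acting on $\bar L_{j-1}$. If $j-1$ is interior, we must also impose the open condition \eqref{eq:straight}. By Lemma \ref{le:trans}, it can be met exactly when (W3) holds, whatever the earlier choices were. The dimensions add up to $D-\df_n(\pi)$.
\end{proof}

In particular, each component of $Y$ is the closure of one $Y_\pi$, and $|\TW_n|=N_n$ by Theorem \ref{th:satake}.

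\section{Proof of the main result}

All limits below are taken in the classical topology. Since $Y$ is open among closed chains, a small closed deformation of a point of $Y$ which keeps the step sizes stays in $Y$.

\subsection{Deforming one step}
For $u,w\in V$ with $\la u,w\ra=0$, and for $b\in\K$, consider the Eichler transformation and the transvection
\[
E(u,w)y=y+\la w,y\ra u+\la u,y\ra w,\qquad T(w,b)y=y+b\la w,y\ra w .
\]
They are symplectic and commute with each other. If also $\la u',w\ra=0$, then
\begin{equation}\label{eq:heis}
E(u,w)E(u',w)=E(u+u',w)\,T(w,\la u,u'\ra).
\end{equation}

Keep the notation of section \ref{se:step}, and let $c$ be an integer entry of $\xi$. Choose $w\in V''\cap L\cap t^cL_0$ whose image in $\bar L$ has weight exactly $-c$; for example, $w=t^cf_i$ with $\xi_i=c$. Any $h\in V'\cap M\cap t^{-c}L_0$ can be written as
\[
h=u+u',\qquad u\in V'\cap L,\quad u'\in V'\cap L'.
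\]
We denote images in $W$ by bars, and call $h$ \textbf{admissible} if $\bar u\notin F_{-c}$. The class $\bar h$ is an arbitrary element of $F_{-c}$. So by \eqref{eq:delta}, an admissible $h$ exists if and only if $\delta(c)>0$.

We have $\la u,u'\ra\in t^{-1}\cO$. Let $q(\bar h)$ be its residue. When $c=0$, this is a quadratic form on the Lagrangian $F_0$, given by the symmetric bilinear form $(\bar h,\bar h_1)\mapsto\la\bar u,\bar h_1\ra$. Its radical consists of the classes which are not admissible. Thus
\begin{equation}\label{eq:rank}
\operatorname{rank}\big(q|_{F_0}\big)=\delta(0).
\end{equation}

\begin{Lemma}\label{le:move}
Let $h$ be admissible and $s\in\C^\times$, and put $g=E(su,w)E(su',w)$.
\begin{enumerate}
\item The pair $(L,gL')$ is a step of size $k$. The weights of its direction are those of $U(L,L')$, except that one weight smaller than $-c$ is replaced by $-c$.
\item We have $g^{\pm1}L_0=T(w,\pm s^2\la u,u'\ra)L_0$. This equals $L_0$ if $c>0$ or $q(\bar h)=0$.
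\end{enumerate}
\end{Lemma}

\begin{proof}
The transformation $E(su',w)$ preserves $L'$, and $E(su,w)$ preserves $L$. So $(L,gL')$ is the image of $(L,L')$ under $E(su,w)$. The direction $U=U(L,L')$ lies in the summand of $\bar L$ coming from $V'$. Hence the new direction is the graph
\[
\{y+s\la u,y\ra w: y\in U\},
\]
with $w$ in the other summand. Multiplication by $t$ maps $F_c$ into $U\cap\bar L_{\le-c-1}$. Since $\bar u\notin F_c^\perp$, the functional $\la u,\cdot\ra$ is nonzero on $U\cap\bar L_{\le-c-1}$. This proves (1).

The transformation $E(sh,w)$ preserves $L_0$, because $h\in t^{-c}L_0$ and $w\in t^cL_0$. So (2) follows from \eqref{eq:heis}.
\end{proof}

Apply the lemma to step $j$ of a point $x\in Y$, with $s$ small. If $gL_0=L_0$, then
\begin{equation}\label{eq:one}
L_0,\dots,L_{j-1},\ gL_j,\dots,gL_m
\end{equation}
is a nearby point of $Y$. Its walk differs from that of $x$ in $\xi^j$ and nowhere else. If $c>0$, then $\ell(\xi^j)$ and $\delta_j(0)$ are unchanged, by \eqref{eq:rows}. If $c=0$, then $\ell(\xi^j)$ increases by one.

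\subsection{Deforming two steps}
When $c=0$ and $q(\bar h)\ne0$, the chain \eqref{eq:one} is no longer closed. We now repair this with a second step.

Let $w\in L_0$ have nonzero image $v\in\bar L_0$. The self-dual lattices contained in $L_0+t^{-1}\cO w$ form a projective line $\mathbb P_v$ through $L_0$, which depends only on $v$. For $b\in t^{-1}\cO$, the lattice $T(w,b)L_0$ lies on $\mathbb P_v$, and the residue of $b$ is a local coordinate on $\mathbb P_v$ at $L_0$.

Let $A_j\subset\bar L_0$ be the image of $L_0\cap t(L_{j-1}+L_j)$. In the basis \eqref{eq:basis}, it is spanned by the $e_i$ with $\xi_i^j>0$. So it is isotropic of dimension $\ell(\xi^j)$.

\begin{Lemma}\label{le:two}
Let $x\in Y$. Suppose that $\delta_j(0)>0$ and $v\in A_j^\perp\smallsetminus A_j$. Suppose also that, for some $l\ne j$, either $v\in A_l$, or $v\in A_l^\perp$ and $\delta_l(0)>0$. Then $x$ is a limit of points of $Y$ at which $\ell(\xi^j)$ is larger by one.
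\end{Lemma}

\begin{proof}
Reading the chain backwards if necessary, assume $j<l$. We first show that the basis \eqref{eq:basis} for step $j$ can be chosen so that $v$ lies in the span $Z$ of the $e_i,f_i$ with $\xi^j_i=0$. Write $v=z+a$, where $0\ne z\in Z$ and $a$ is a combination of the $e_i$ with $\xi_i^j>0$. Choose $z'\in Z$ with $\la z',z\ra=1$. Both $a$ and $z'$ lie in $L_0\cap M^\vee$, so $E(a,z')$ preserves $L_0$ and $M$. It sends $z$ to $v$, and we apply it to the basis.

We can now use Lemma \ref{le:move} at step $j$, with $c=0$, with $w$ lifting $v$, and with $q(\bar h)\ne0$. We obtain elements $g=g_s$ such that $g^{-1}L_0$ lies on $\mathbb P_v$ and tends to $L_0$ as $s\to0$.

Next we construct elements $g'=g'_{s'}$, tending to $1$ as $s'\to0$, such that $(L_{l-1},g'L_l)$ is a step of size $k_l$ and $g'L_0$ sweeps out a neighbourhood of $L_0$ in $\mathbb P_v$. If $v\notin A_l$, the construction just made for step $j$ does this at step $l$. If $v\in A_l$, lift it to $w'\in L_0\cap t(L_{l-1}+L_l)$ and take $g'=T(w',s'/t)$. This element preserves $L_{l-1}+L_l$, and the two Lagrangians remain transverse for small $s'$.

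For every small $s\ne0$ we can therefore find a small $s'$ with $g'L_0=g^{-1}L_0$. Then
\begin{equation}\label{eq:twochain}
L_0,\dots,L_{j-1},\ gL_j,\dots,gL_{l-1},\ gg'L_l,\dots,gg'L_m
\end{equation}
is a closed chain with the right step sizes. By Lemma \ref{le:move} and \eqref{eq:rows}, $\ell(\xi^j)$ has increased by one.
\end{proof}

To find a suitable $v$ we use the following observation.

\begin{Lemma}\label{le:linear}
Let $A,B$ be isotropic subspaces with $\dim B>\dim A$. Then $B\cap A^\perp\not\subset A$.
\end{Lemma}

\begin{proof}
Otherwise $B\cap A^\perp\subset A\cap B^\perp$. If the pairing of $A$ with $B$ has rank $e$, this gives $\dim B-e\le\dim A-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, parts (1) and (2)]
We know from Proposition \ref{pr:strata} that $X=\overline{Y_\pi}$. Choose $x\in Y_\pi$ outside the closures of all other level sets. None of the deformations above can exist at $x$.

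It follows from \eqref{eq:one} that $\delta_j(c)=0$ whenever $c$ is a positive integer entry of $\xi^j$. If $\pi$ is tight, then $r=n$ and we are done. Otherwise there is an index $j$ with $\ell(\xi^j)<n$ and $\delta_j(0)>0$. We make three deductions.
\begin{itemize}
\item We have $\delta_j(0)=1$. If $\delta_j(0)\ge2$, then by \eqref{eq:rank} there is an admissible $h$ with $q(\bar h)=0$, and \eqref{eq:one} applies.
\item We have $\ell(\xi^l)\le\ell(\xi^j)$ for all $l$. If not, Lemma \ref{le:linear} with $A=A_j$ and $B=A_l$ gives a vector $v$ to which Lemma \ref{le:two} applies.
\item We have $\delta_l(0)=0$ for $l\ne j$. If not, argue in the same way with $B$ a Lagrangian containing $A_l$. Here $B\subset A_l^\perp$ and $\dim B=n>\dim A_j$.
\end{itemize}
So $\pi$ comes from a tight walk of rank $\ell(\xi^j)$, and $\fl(\pi)=1$. By \eqref{eq:pad}, $\df_n(\pi)=n-\ell(\xi^j)$. Hence $r=\ell(\xi^j)$, which proves (1).

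If $\sum_i|\lambda^i|$ is even, then no walk has flip number $1$. If some $\lambda^i$ has $n$ nonzero parts, then there are no walks of rank less than $n$. So (2) follows from (1) and Proposition \ref{pr:strata}.
\end{proof}

\subsection{The components of largest dimension}
If $x$ is a polygon for $Sp_{2r}$, let $x\oplus\cO^{2d}$ be the polygon for $Sp_{2r+2d}$ obtained by adding the same self-dual lattice $\cO^{2d}$ to every vertex. It has the same walk as $x$.

\begin{Proposition}\label{pr:raise}
Let $x$ be a polygon for $Sp_{2r}$ whose walk $\pi$ is tight and has $\fl(\pi)\ge2$. Take $n=r+1$. Then $x\oplus\cO^2$ lies on a component of $Y$ of dimension $D$. In particular $N_{r+1}\ne0$.
\end{Proposition}

\begin{proof}
Let $S\subset Y$ be the set of points at which every step $i$ satisfies $\delta_i(0)=0$ or $\ell(\xi^i)=n$. It is a union of level sets of $\Pi$. Suppose that a level set $Y_\sigma\subset S$ is not contained in the closure of another level set in $S$. The deformations \eqref{eq:one} with $c>0$ preserve $S$, so they cannot exist at a general point of $Y_\sigma$. Hence positive entries contribute nothing to the defect of $\sigma$. Zero entries contribute nothing by the definition of $S$, so $\sigma$ is tight. This shows that $\overline S$ is a union of components of dimension $D$. It remains to prove that $x\oplus\cO^2\in\overline S$.

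Since $\pi$ is tight of rank $r$, every step with $\delta_i(0)>0$ has $\ell(\xi^i)=r$. Let $j\le l$ be the first and last such steps. We use Lemma \ref{le:move} with $c=0$, taking $w$ to be a basis vector of the new summand $\cO^2$.

If $j=l$, then $\delta_j(0)\ge2$. Choose an admissible $h$ with $q(\bar h)=0$. The deformation \eqref{eq:one} raises $\ell(\xi^j)$ to $n$, so it lies in $S$.

If $j<l$, use \eqref{eq:twochain} with this $w$ at both steps. The positions of the steps before $j$ and after $l$ do not change. The number $\ell(\xi^j)$ rises to $n$. So does $\ell(\xi^l)$, as we see by applying $(gg')^{-1}\in G(\cO)$ and reading the chain backwards. For $j<i<l$, the position of the new step relative to $L_0$ is that of the old step relative to $g^{-1}L_0$. By Lemma \ref{le:move}, $g^{-1}L_0$ agrees with $L_0$ in the old summand and is at distance $1$ from it in the new summand. So in each of $\nu^{i-1},\xi^i,\nu^i$ an entry $0$ is replaced by $1$. This leaves $\delta_i(0)$ unchanged and raises $\ell(\xi^i)$ by one. Again the deformation lies in $S$.
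\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part (3)]
If $N_r\ne0$ for some $r\le n$, there is a walk of rank $r$, so $Y$ is nonempty. The converse follows from (1). Let $r\le n$ be maximal with $N_r\ne0$. By (1), $\dim Y\le D-n+r$, and the components of this dimension have distinct labels in $\TW_r$. We must show that $\dim Y_\pi=D-n+r$ for every $\pi\in\TW_r$.

This is clear if $r=n$. If $r<n$, then $N_{r+1}=0$. This rules out $\fl(\pi)=0$ by \eqref{eq:pad}, and it rules out $\fl(\pi)\ge2$ by Proposition \ref{pr:raise}. So $\fl(\pi)=1$ and $\df_n(\pi)=n-r$.
\end{proof}

\subsection{The smaller components}\label{se:kappa}
Modulo $t$, the map \eqref{eq:C} is a map of vector bundles on $Y$. Hence $\kappa$ is upper semicontinuous. The module $C_z$ makes sense for any closed chain of lattices, and it has the following properties.
\begin{itemize}
\item It is additive in direct sums. By rescaling summands, the factor $z$ can be moved to any position in the chain.
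\item For $z\ne1$, its length is $\sum_j\dim L_j/(L_{j-1}\cap L_j)$. Indeed, the determinant of \eqref{eq:C} as an endomorphism of $V^m$ is a nonzero constant.
\item Deleting vertices from the chain replaces it by a subquotient. Indeed, a relation supported on the remaining vertices has $v_j=v_{j+1}$ at each deleted vertex $L_j$, so it is also a relation for the shorter chain.
\end{itemize}
The first two properties give $\kappa(x\oplus\cO^{2d})=\kappa(x)$.

\begin{Lemma}\label{le:kappa}
If $\delta_j(0)>0$ at a point $x$, then $\kappa(x)\ge2\ell(\xi^j)+1$.
\end{Lemma}

\begin{proof}
Over $\cO$, passing to a subquotient cannot increase the number of generators. So we may replace $x$ by the triangle $(L_0,L,L')$, where $(L,L')$ is step $j$. Fix $z\ne1$.

The part of this triangle in $V''$ is a sum of rank one triangles. Each positive integer entry of $\xi$ gives two nonconstant ones, and so at least two generators of $C_z$.

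Now consider the part in $V'$, which has rank $2k$. Here $L\cap L'=tL+tL'$. Place the factor $z$ on the side $(L,L')$. Modulo $t$, the relations coming from this side span $U(L,L')\oplus U(L',L)$, whatever $z$ is. Hence $C_z$ and $C_1$ need the same number of generators. Summation maps $C_1$ onto $L_0+L+L'$, which is free of rank $2k$. For an admissible $h$ with $c=0$, the element $(h,-u,-u')\in L_0\oplus L\oplus L'$ lies in the kernel. It is nonzero in $C_1$, since otherwise $u\in(L_0\cap L)+(L\cap L')$ and so $\bar u\in F_0$. Thus this part needs at least $2k+1$ generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part (4)]
Consider any component, of dimension $D-n+r'$ say. Its walk is tight of rank $r'$ and has odd flip number. So some step has $\delta_j(0)>0$, and tightness forces $\ell(\xi^j)=r'$. By Lemma \ref{le:kappa} and semicontinuity, $\kappa\ge2r'+1$ on the whole component.

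Let $x$ be a polygon for $Sp_{2r}$ with walk $\pi$ and $\kappa(x)\le2r+2$. We have just shown that, for every $n>r$, all components through $x\oplus\cO^{2(n-r)}$ have dimension at most $D-n+r$. The case $n=r+1$ and Proposition \ref{pr:raise} give $\fl(\pi)=1$. So for every $n>r$, the irreducible set $Y_\pi$ has dimension $D-n+r$ and contains $x\oplus\cO^{2(n-r)}$. Its closure is therefore a component.
\end{proof}

\subsection{The fibres for $GL_n$}\label{se:GL}
After a central shift, a fibre considered in \cite{K} is given by partitions with $|\nu|=|\lambda|+|\mu|$. It is the variety of submodules of type $\lambda$ and cotype $\mu$ in an $\cO$-module of type $\nu$.

Take a symplectic triangle with sides $\lambda,\mu,\nu$, and fix $P_2$. Comparing lengths shows that $P_0\cap P_2\subset P_1\subset P_0+P_2$, and then that $P_1=(P_1\cap P_0)+(P_1\cap P_2)$. Hence $P_1\mapsto(P_0+P_1)/P_0$ identifies the possible $P_1$ with the submodules of type $\lambda$ and cotype $\mu$ in $(P_0+P_2)/P_0$. In this case each step of a walk adds or removes a vertical strip, and all $\delta_j(c)$ vanish. So every walk is tight. The walks are the Littlewood--Richardson sequences of \cite[Chapter II]{M}, which correspond to hives.

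We can also compare $\Pi$ with Kamnitzer's function $H$. For a triangle $M_0\subset M_1\subset M_2$ of lattices in $\K^n$, the number $H_{ijk}$ is the least valuation of a determinant formed from $i,j,k$ vectors of the dual lattices $M_1^*,M_2^*,M_0^*$. The walk records the positions of the lattices $M_2\cap t^{-a}M_1$ relative to $M_0$. The dual of such a lattice is $M_2^*+t^aM_1^*$, so its position is determined by the numbers $\min_{i+j=n-k}(H_{ijk}+ai)$ for $0\le k\le n$. Thus $H$ determines $\Pi$ at every point, and Theorem \ref{th:main}(2) recovers the fact that $H$ separates the components.

\section{A conjectural completion}\label{se:conj}

Assume throughout this section that $\sum_i|\lambda^i|$ is odd.

\subsection{Some complete lists}
For triangles in $Sp_4$ and $Sp_6$, part (3) of Theorem \ref{th:main} already lists every component. Indeed, by the first fundamental theorem, the invariant tensors of $SO_{2r+1}$ of odd degree are spanned by tensors which alternate in some $2r+1$ factors. So $N_r\ne0$ implies $2r+1\le\sum_i\ell(\lambda^i)$. If $p=3$ and $N_r,N_{r'}$ are both nonzero with $r<r'$, then $2r'+1\le3r$. This forces $r'\ge4$.

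In general several dimensions occur. Take $n\ge2$ and five sides equal to $(1)$, so that $D=5n$. Here $N_1=6$, $N_2=1$, and $N_r=0$ for $r\ge3$. Hence $Y$ has dimension $4n+2$, with one component of that dimension. The rank one walk with $(\nu^j)=(0,1,1,1,1,0)$ has flip number $3$, so it does not give a component. For each of the other five, a general polygon has two vertices in relative position $(2)$. By section \ref{se:kappa}, the module $C_z$ has length $5$ and is not killed by $t$, so $\kappa\le4$. Thus $Y$ has exactly five more components, all of dimension $4n+1$.

\subsection{The remaining case}
Let $r<n$ and $\pi\in\TW_r$. We have shown that $\fl(\pi)=1$ is necessary, and that $\kappa(\pi)\le2r+2$ is sufficient, for $\overline{Y_\pi}$ to be a component. We expect the second condition to be the exact one, but we have not proved this.

\begin{Conjecture}
For $r<n$ and $\pi\in\TW_r$, the variety $\overline{Y_\pi}$ is a component of $Y$ if and only if $\kappa(\pi)\le2r+2$.
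\end{Conjecture}

Together with Theorem \ref{th:main}, this would list every component of every convolution fibre for $Sp_{2n}$.

\end{document}
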